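\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Embedding edge-colored subdivisions in expanders without roll-back}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lund and Xu proved that a family of sufficiently pseudo-random graphs contains every nearly spanning edge-colored subdivision of $K_\Delta$ with long enough paths, for $\Delta$ almost as large as the average degree. Their proof develops a colorful version of the Friedman--Pippenger method with roll-back. We give a short proof of the same theorem, with the same constants, that does not use this method. The paths are embedded greedily, while we keep a set of unused vertices into which all small sets expand. After each step, one application of Hall's theorem lets us replace this set by a new one.
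\end{abstract}

\section{Introduction}

To find a subdivision in an expander, one has to join many pairs of vertices by disjoint paths. Joining one pair is easy. The difficulty is that the chosen path may use up neighbors that another pair will need later.

The standard solution goes back to the tree embedding theorem of Friedman and Pippenger \cite{FP}. A partial embedding is called good if it satisfies a Hall-type inequality for every small set, and an uncrossing argument for the sets that attain equality shows that a good embedding can be extended by a leaf. To join two vertices, one grows a tree from each, finds an edge between the trees, and removes the unneeded vertices while preserving goodness. This last step, due to Johannsen, is known as \emph{roll-back}. Dragani\'c, Krivelevich, and Nenadov \cite{DKN} used it to find subdivisions of complete graphs in spectral expanders. Lund and Xu \cite{LX} extended the method to the edge-colored model of Chakraborti and Lund \cite{CL}, and obtained Theorem~\ref{thm:main} below.

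In this paper we prove their theorem without good embeddings, uncrossing, or roll-back. We only keep a \emph{reservoir}: a set $W$ of unused vertices, not too large, into which all small sets expand. To embed a path, take any two large disjoint sets $Z,Z'$ of unused vertices outside $W$. Apart from a few exceptions, everything expands into both $Z$ and $Z'$. By Hall's theorem, the exceptions can be given private neighbors in $W$. We build the path out of $Z$ and the private neighbors, using a private neighbor only if its owner is also on the path. Then $Z'$, together with the private neighbors of its remaining exceptions, is a new reservoir. Nothing accumulates from one step to the next, and no vertex is ever removed from the embedding.

The closest earlier idea that we know is in the online matching algorithm of Aggarwal et al.\ \cite{Agg} and its extension by Dragani\'c and Nenadov \cite{DN}, where vertices that run short of free neighbors have some reserved for them. There the reservations are maintained by alternating paths and a cascade of updates. Our contribution is to replace the whole reservoir instead (Lemma~\ref{lem:replace}). The other ingredients are standard and have counterparts in \cite{LX}: the counting in Proposition~\ref{prop:count}, the removal of a non-expanding set in Lemma~\ref{lem:exception}, joining two growing sets by an edge, and the greedy embedding of stars. All of them are proved here, and Hall's theorem is the only result we quote.

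\subsection{Notation and definitions for graph families}

Let $\mathcal G=\{G_1,\dots,G_t\}$ be a family of simple graphs on a common set $V$ of $n$ vertices, and let $\mathcal H$ be a graph whose edges are colored by $[t]$. We say that $\mathcal G$ \emph{contains} $\mathcal H$ if some injection $V(\mathcal H)\to V$ sends every edge of color $i$ to an edge of $G_i$, for all $i$. Such an injection is an \emph{embedding}.

Let $0<p<1\le\beta$. A graph $G$ on $V$ is \emph{$(p,\beta)$-jumbled} if
\[
\bigl|e_G(X,Y)-p|X||Y|\bigr|\le\beta\sqrt{|X||Y|}\qquad\text{for all }X,Y\subseteq V,
\]
where $e_G(X,Y)$ counts the $(x,y)\in X\times Y$ with $xy\in E(G)$. Throughout the paper, every $G_i$ is $(p,\beta)$-jumbled, $D\ge3$ is an integer, and
\[
s=\lceil 2t^{1/2}\beta p^{-1}\rceil\ge 3.
\]

As in \cite{CL,LX}, we handle all colors at once by working with $V\times[t]$, whose elements we call \emph{pairs}. The \emph{neighbors} of a pair $x=(v,i)$ are the neighbors of $v$ in $G_i$, and they form the set $\Gamma(x)\subseteq V$. For a set $X$ of pairs, put $\Gamma(X)=\bigcup_{x\in X}\Gamma(x)$, and let $X|_V$ be the set of first coordinates of the pairs in $X$. We call $X$ \emph{small} if $|X|\le s/2$.

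Jumbledness enters the proof only through the following two facts (compare \cite[Proposition~1.1 and Lemma~3.5]{LX}).

\begin{proposition}\label{prop:count}
Let $Y\subseteq V$ be nonempty.
\begin{enumerate}[label=(\alph*)]
\item Every set $X$ of pairs with $|X||Y|>s^2/4$ has a neighbor in $Y$.
\item Some vertex of $Y$ has at least $p(|Y|-s/2)$ neighbors in $Y$ in each of $G_1,\dots,G_t$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a set $X$ of pairs, write $X_i=\{v:(v,i)\in X\}$. By Cauchy--Schwarz, $\sum_i\sqrt{|X_i|}\le\sqrt{t|X|}$. Since $\beta\sqrt t\le ps/2$, this gives
\[
\sum_{x\in X}|\Gamma(x)\cap Y|=\sum_{i}e_{G_i}(X_i,Y)\ge p\Bigl(|X||Y|-\frac s2\sqrt{|X||Y|}\Bigr),
\]
and (a) follows. For (b), form $X$ by pairing each $v\in Y$ with a color in which $v$ has the fewest neighbors in $Y$. Then $|X|=|Y|$, so the average term on the left is at least $p(|Y|-s/2)$.
\end{proof}

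\subsection{The subdivision theorem}

Here is the main theorem of Lund and Xu.

\begin{theorem}[{\cite[Theorem 1.3]{LX}}]\label{thm:main}
With $\mathcal G$, $s$ and $D$ as above, put $\ell=2\lceil\log s/\log(D-1)\rceil+5$, and suppose that
\[
8/\ell<c<1\qquad\text{and}\qquad 3\le\Delta\le(1-c)pn.
\]
Then $\mathcal G$ contains every $[t]$-edge-colored subdivision $\mathcal H$ of $K_\Delta$ that has at most $n-10sD/c$ vertices and in which each edge of $K_\Delta$ is replaced by a path of length at least $\ell$.
\end{theorem}

The results of \cite{LX} on distance graphs over finite fields are deduced there from this theorem, so they no longer depend on roll-back either. We do not treat the separate theorems of \cite{LX} on families that are only assumed to be joined.

Section~\ref{sec:reservoir} shows how to embed paths with prescribed ends and colors. Section~\ref{sec:application} deduces Theorem~\ref{thm:main}.

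\section{Moving reservoir method}\label{sec:reservoir}

We use Hall's theorem \cite{Hall} in the following form, which is obtained from the usual one by repeating each set $d$ times.

\begin{theorem}[Hall]\label{thm:hall}
Let $d$ be a positive integer, and let $(N_x)_{x\in I}$ be a finite family of finite sets with $|\bigcup_{x\in X}N_x|\ge d|X|$ for all $X\subseteq I$. Then there are pairwise disjoint sets $C(x)\subseteq N_x$ of size $d$, one for each $x\in I$.
\end{theorem}

\begin{definition}
A set $W\subseteq V$ is a \emph{reservoir} for a set $S\subseteq V$ if $|W|\le 15sD/4$ and every small set $X\subseteq S\times[t]$ has at least $3D|X|$ neighbors in $W$.
\end{definition}

The upper bound on $|W|$ is what will leave room for a new reservoir next to the old one. Our first lemma says that any set of $3sD$ vertices is a reservoir apart from a few exceptional pairs. It is a variant of \cite[Proposition~3.1]{LX}, which follows Montgomery \cite{Mont}.

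\begin{lemma}[Exception Lemma]\label{lem:exception}
For every $Z\subseteq V$ with $|Z|=3sD$, there is a set $B$ of at most $s/4$ pairs such that every small set $X$ of pairs disjoint from $B$ has at least $3D|X|$ neighbors in $Z\setminus B|_V$.
\end{lemma}

\begin{proof}
Among the sets $B$ of at most $s/4$ pairs that have at most $3D|B|$ neighbors in $Z\setminus B|_V$, choose a largest one (the empty set qualifies). Suppose that a small set $X$ disjoint from $B$ has fewer than $3D|X|$ neighbors in $Z\setminus B|_V$. Then $T=B\cup X$ is larger than $B$ and has at most $3D|T|$ neighbors in $Z\setminus T|_V$. Hence $s/4<|T|\le3s/4$. The number of vertices of $Z$ that are not neighbors of $T$ is at least
\[
3sD-(3D+1)|T|\ge 3s(D-1)/4\ge s,
\]
contrary to Proposition~\ref{prop:count}(a).
\end{proof}

The next lemma is the main step. It gives each pair a set of \emph{candidates} among its neighbors. The candidates expand, and once we have finished with a set $R$ of vertices, we can lose all of their candidates without harming any other vertex.

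\begin{lemma}[Replacement Lemma]\label{lem:replace}
Let $S,U\subseteq V$. Suppose that $|U|\ge39sD/4$ and that $U$ contains a reservoir for $S$. Then there are sets $C(x)\subseteq\Gamma(x)\cap U$, for $x\in S\times[t]$, with the following properties, where $C(X)=\bigcup_{x\in X}C(x)$.
\begin{enumerate}[label=(\roman*)]
\item $|C(X)|\ge3D|X|$ for every small $X\subseteq S\times[t]$.
\item For every $R\subseteq S$, the set $U\setminus C(R\times[t])$ contains a reservoir for $S\setminus R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W\subseteq U$ be a reservoir for $S$. Since $|U\setminus W|\ge6sD$, we can choose disjoint sets $Z,Z'\subseteq U\setminus W$ of size $3sD$. Let $B,B'$ be the sets of pairs that the Exception Lemma gives for $Z,Z'$. The set $E=(B\cup B')\cap(S\times[t])$ is small, so each $X\subseteq E$ has at least $3D|X|$ neighbors in $W$. By Theorem~\ref{thm:hall}, there are pairwise disjoint sets
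\[
C(x)\subseteq\Gamma(x)\cap W,\qquad |C(x)|=3D\qquad(x\in E).
\]
For all other $x\in S\times[t]$, put $C(x)=\Gamma(x)\cap Z$.

For (i), note that $X\cap E$ has $3D|X\cap E|$ candidates in $W$. The set $X\setminus E$ is disjoint from $B$, so it has at least $3D|X\setminus E|$ candidates in $Z$.

For (ii), put
\[
E'=B'\cap\bigl((S\setminus R)\times[t]\bigr),\qquad W'=Z'\cup C(E').
\]
No candidate lies in $Z'$, and no pair of $E'$ shares a candidate with any other pair. Thus $W'\subseteq U\setminus C(R\times[t])$. Also $|W'|\le3sD+3D\cdot s/4=15sD/4$. Finally, let $X\subseteq(S\setminus R)\times[t]$ be small. Then $X\cap E'$ has $3D|X\cap E'|$ neighbors in $C(E')$. The set $X\setminus E'$ is disjoint from $B'$, so it has at least $3D|X\setminus E'|$ neighbors in $Z'$. Hence $W'$ is a reservoir for $S\setminus R$.
\end{proof}

The paths can now be embedded greedily. Let $k$ be the least integer with $D^k>s/2$. Since $s\ge3$, we have $k\ge1$.

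\begin{lemma}[Linking Lemma]\label{lem:link}
Let $\mathcal P$ be a vertex-disjoint union of $[t]$-edge-colored paths, each of length at least $2k+1$, with $N$ internal vertices in total. Let $\phi$ be a bijection from the set of their ends to a set $A\subseteq V$. Suppose that $U\subseteq V\setminus A$ has size at least $N+39sD/4$ and contains a reservoir for $A\cup U$. Then $\phi$ extends to an embedding of $\mathcal P$ that sends all internal vertices into $U$.
\end{lemma}

\begin{proof}
We use induction on $N$. If $N=0$, there are no paths. Otherwise, apply the Replacement Lemma with $S=A\cup U$. Take a path $P$ of $\mathcal P$, let $a,b$ be the images of its ends, and let $i_1,i_2,\dots$ be the colors of its edges, read from the end mapped to $a$.

\emph{If $P$ has length greater than $2k+1$}, we take one step. Map the second vertex of $P$ to a candidate of $(a,i_1)$, which exists by (i). Delete the first vertex of $P$ from $\mathcal P$, and put $R=\{a\}$.

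\emph{If $P$ has length $2k+1$}, we embed all of it. Put $L_0=\{a\}$ and $L'_0=\{b\}$. For $j=1,\dots,k$ in turn, choose sets
\[
L_j\subseteq C(L_{j-1}\times\{i_j\}),\qquad L'_j\subseteq C(L'_{j-1}\times\{i_{2k+2-j}\})
\]
of size $D^j$, disjoint from each other and from all the earlier sets. This is possible because $D^{j-1}\le s/2$, so by (i) each of the two sets we choose from is a subset of $U$ of size at least
\[
3D^j\ge2(D+D^2+\dots+D^j).
\]
Since $|L_k||L'_k|>s^2/4$, Proposition~\ref{prop:count}(a) gives an edge of $G_{i_{k+1}}$ between $L_k$ and $L'_k$. Tracing back from this edge to $a$ and to $b$ gives a copy of $P$ in which each internal vertex is a candidate of a pair $(v,i)$ with $v$ on the copy. Delete $P$ from $\mathcal P$, and let $R$ be the vertex set of the copy.

In both cases, the set $Q\subseteq U$ of newly used vertices satisfies $\emptyset\ne Q\subseteq C(R\times[t])$. The remaining paths have length at least $2k+1$, and they have $N-|Q|$ internal vertices in total. The images of their ends, together with $U\setminus Q$, form the set $S\setminus R$. By (ii), $U\setminus Q$ contains a reservoir for $S\setminus R$. The induction hypothesis, applied with $U\setminus Q$, completes the embedding.
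\end{proof}

\section{Embedding subdivisions using a reservoir}\label{sec:application}

It remains to set aside a first reservoir and to embed the branch vertices and their neighbors outside it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $n\ge(\ell-1)\binom\Delta2\ge\ell\Delta^2/4$ and $c>8/\ell$, we have $\Delta^2<cn/2$. Also $10sD\le cn$, so
\begin{equation}\label{eq:room}
\Delta^2+4sD<cn.
\end{equation}

Choose any $Z\subseteq V$ of size $3sD$, let $B$ be given by the Exception Lemma, and put $V'=V\setminus B|_V$. Then $|V'|\ge n-s/4$, and $W=Z\cap V'$ is a reservoir for $V'$.

The edges of $\mathcal H$ at the branch vertices form $\Delta$ disjoint stars, with $\Delta^2$ vertices in total. We embed these stars into $V'\setminus W$ one at a time. At each stage, the set $Y$ of unused vertices of $V'\setminus W$ satisfies
\[
|Y|-s/2\ge n-4sD-\Delta^2>(1-c)n
\]
by \eqref{eq:room}. By Proposition~\ref{prop:count}(b), some vertex of $Y$ has at least $(1-c)pn\ge\Delta$ neighbors in $Y$ in every color. Use it as the center of the next star, and choose the $\Delta-1$ leaves greedily.

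Let $A$ be the set of images of the leaves, and let $U$ be the set of vertices of $V'$ not used by the stars. Then $U$ contains $W$, which is a reservoir for $A\cup U$. Deleting the branch vertices from $\mathcal H$ leaves disjoint paths whose ends are the leaves of the stars. These paths have length at least $\ell-2\ge2k+1$, because $k\le\lceil\log s/\log(D-1)\rceil$. They have $N=|V(\mathcal H)|-\Delta^2$ internal vertices, and
\[
|U|\ge n-s/4-\Delta^2\ge N+10sD-s/4\ge N+39sD/4.
\]
The Linking Lemma embeds these internal vertices into $U$. Together with the stars, this gives an embedding of $\mathcal H$.
\end{proof}

\end{document}
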